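\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}{Conjecture}

\newcommand{\Ex}{\mathbb{E}\,}

\begin{document}
\title{Few odd circuits in $2$-factors of cubic graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a bridgeless cubic graph on $n$ vertices has a $2$-factor with at most
$(9n+32)/61$ odd circuits. Thus the ratio of order to oddness is asymptotically at least
$61/9=6.\overline{7}$. The earlier bound of Candráková and Lukoťka is $35/6=5.8\overline{3}$, and the
conjectured value is $7.5$. It follows that, apart from the Petersen graph, the ratio is always at
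least $6$, which is best possible. For graphs that satisfy the Berge--Fulkerson conjecture we obtain a
$2$-factor with at most $(n+4)/7$ odd circuits.
\end{abstract}

\section{Introduction}

By a theorem of Petersen \cite{petersen}, the edges of a bridgeless cubic graph can be split into a
perfect matching and a $2$-factor. The graph is $3$-edge-colourable precisely when this can be done so
that the $2$-factor has no odd circuit. The bridgeless cubic graphs for which it cannot be done are
called \emph{snarks}. Throughout the paper, cubic graphs are connected.

The \emph{oddness} $\omega(G)$ of a bridgeless cubic graph $G$ is the least number of odd circuits
that a $2$-factor of $G$ can have. It is always even, and it is one of the standard measures of how far
a snark is from being colourable; see the survey \cite{survey}. We are interested in how large it can
be in terms of the number $n$ of vertices.

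Lukoťka, Máčajová, Mazák, and Škoviera \cite{LMMS} proved that $n\ge 5.41\cdot\omega(G)$ unless $G$ is
the Petersen graph. They also constructed arbitrarily large snarks with $n=7.5\cdot\omega(G)-5$ and
conjectured that these are extremal.

\begin{conjecture}\cite{LMMS}\label{con}
Every $2$-edge-connected cubic graph $G$ on $n$ vertices satisfies $n\ge 7.5\cdot\omega(G)-5$.
\end{conjecture}

Candráková and Lukoťka \cite{CL} raised the constant $5.41$ to $35/6$. In the same paper they proved
that, again with the exception of the Petersen graph, some $2$-factor has at most $2(n-2)/15$ circuits
of length $5$, and that this is tight. They later obtained the bound $n/9$ on the number of
$5$-circuits for $3$-edge-connected graphs \cite{CL2}. We are not aware of a published improvement of
the constant $35/6$. Both bounds on oddness rest on making $5$-circuits rare, while the other odd
circuits are essentially assumed to have length $7$.

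We prove that $n\ge (61\cdot\omega(G)-32)/9$ for every $2$-edge-connected cubic graph, with equality for
the Petersen graph. Asymptotically this closes more than half of the gap between $35/6$ and $7.5$. It
also determines the best constant in a bound of the form considered in \cite{CL,LMMS}: apart from the
Petersen graph we have $n\ge 6\cdot\omega(G)$, and a snark on $12$ vertices attains this. If $G$ satisfies
the Berge--Fulkerson conjecture, we get $n\ge 7\cdot\omega(G)-4$. We do not settle Conjecture~\ref{con}.

As in \cite{CL,LMMS}, we average over the perfect matching polytope. If a random perfect matching
contains each edge with probability $1/3$, then its complement has at most $(n+4)/6$ circuits on
average. Estimates of this kind underlie the work on travelling salesman tours in cubic graphs
\cite{BSSS,MS}, and we do not claim this one as new. Our contribution is to show that each odd circuit
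of a fixed $2$-factor forces a saving in this estimate. So either the fixed $2$-factor has few odd
circuits, or a random one has few circuits altogether. The fixed $2$-factor comes from a theorem of
Kaiser and Škrekovski \cite{KS}. The random matching is built from the weights $1/5$ and $2/5$ used by
Kaiser, Král', and Norine \cite{KKN}.

\section{A better bound on oddness}

\begin{theorem}\label{thm1}
Every $2$-edge-connected cubic graph $G$ on $n$ vertices satisfies
$$61\cdot\omega(G)\le 9n+32.$$
\end{theorem}

For a perfect matching $M$, let $F_M$ be the $2$-factor $G-M$ and let $c(M)$ be the number of its
circuits. An \emph{edge-cut} is the set $\delta(S)$ of edges leaving a non-empty proper subset $S$ of
$V(G)$. It is \emph{minimal} if both $S$ and its complement induce connected subgraphs. The numbers
$|S|$, $|\delta(S)|$, and $|M\cap\delta(S)|$ have the same parity. We write $[P]$ for $1$ if the statement
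$P$ holds and for $0$ otherwise. The proof uses two known theorems.

\begin{theorem}[Edmonds \cite{edmonds}]\label{edm}
A non-negative weighting of the edges of a graph is a convex combination of perfect matchings if and
only if the edges at each vertex have total weight $1$ and $\delta(S)$ has total weight at least $1$
whenever $|S|$ is odd.
\end{theorem}

\begin{theorem}[Kaiser and Škrekovski \cite{KS}]\label{ks}
Every bridgeless cubic graph has a $2$-factor that intersects all minimal edge-cuts of size $3$ or $4$.
\end{theorem}

A perfect matching is \emph{well-spread} if it has exactly one edge in each $3$-edge-cut. A random
perfect matching $M$ is \emph{balanced} if it contains each edge with probability $1/3$. A perfect
matching $N$ is \emph{heavy} for $M$ if $\Pr(M=N)\ge 1/6$.

\begin{observation}\label{heavy}
Let $M$ be balanced, and suppose that a matching heavy for $M$ contains exactly one of the edges $e$ and
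$f$. Then $\Pr(e\in M,\ f\notin M)\ge 1/6$.
\end{observation}
\begin{proof}
Since $M$ is balanced, $\Pr(e\in M,\ f\notin M)=\Pr(f\in M,\ e\notin M)$. One of these two events occurs
when $M$ equals the heavy matching.
\end{proof}

The first part of the next lemma is the construction from \cite{KKN}.

\begin{lemma}\label{random}
Let $N$ be a well-spread perfect matching of $G$.
\begin{enumerate}
\item There is a random well-spread perfect matching $R_N$ that contains each edge of $N$ with
probability $1/5$ and each other edge with probability $2/5$.
\item There is a balanced random perfect matching $M_N$ for which $N$ is heavy.
\end{enumerate}
\end{lemma}
\begin{proof}
Give weight $1/5$ to the edges of $N$ and $2/5$ to the others. Each $3$-edge-cut, including the one
around a vertex, has weight $1$. Every other edge-cut of odd size has at least five edges and so has
weight at least $1$. Theorem~\ref{edm} now gives $R_N$. It has at least one edge in each $3$-edge-cut
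and exactly one on average, so it is well-spread. Let $M_N$ be $N$ with probability $1/6$ and $R_N$ with
probability $5/6$. This matching is balanced.
\end{proof}

We now begin the proof of Theorem~\ref{thm1}. Fix a perfect matching $M_0$, its complementary $2$-factor
$F_0$, and an edge $e_0\in M_0$. Until Part~3 below, $M_0$ is arbitrary. The edge of $M_0$ at a vertex $v$
is the \emph{spoke} of $v$ and is denoted by $v^*$. For a set of vertices $T$ we put
$T^*=\{v^*: v\in T\}$.

We arrange the circuits of $F_0$ into a sequence $Z_1,\dots,Z_m$. Suppose that $Z_1,\dots,Z_{i-1}$ have been
chosen, and let
$$H_i=(G-e_0)-V(Z_1\cup\dots\cup Z_{i-1}).$$
A vertex of $H_i$ is \emph{exposed} if its spoke is not in $H_i$. As $G$ is connected, every component of
$H_i$ has an exposed vertex. Take a component $D$ of $H_i$ and contract the circuits of $F_0$ in it. In
the contracted graph take a minimal tree containing all circuits that have an exposed vertex, and let
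$Z_i$ be a circuit of degree at most $1$ in this tree. Then $Z_i$ has an exposed vertex, and all exposed
vertices of $D$ outside $Z_i$ lie in a single component of $D-V(Z_i)$.

When we discuss $Z=Z_i$, the word ``exposed'' always refers to $H_i$. Let $X$ be the set of exposed
vertices of $Z$. We divide the other vertices of $Z$ into \emph{classes}: two vertices are in the same
class if they are the ends of one spoke, or if their spokes lead to the same component of $D-V(Z)$. A
class is \emph{open} if its spokes lead to a component with an exposed vertex, and \emph{closed}
otherwise. There is at most one open class. We denote it by $L$, and put $L=\emptyset$ if there is none.

\begin{lemma}\label{cuts}
Let $K$ be a closed class or the set $X\cup L$. Then either $K$ consists of the two ends of one spoke,
or $K^*$ is a minimal edge-cut of $G$ of size $|K|$. In particular $|K|\ge2$, and for every perfect
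matching $M$ the number of vertices $v\in K$ with $v^*\notin M$ is even.
\end{lemma}
\begin{proof}
Suppose that the spokes of a closed class $K$ lead to a component $D'$ of $D-V(Z)$. As $D'$ has no
exposed vertex, $K^*=\delta(V(D'))$. All these edges end on $Z$, so $G-V(D')$ is connected and the cut is
minimal.

Now let $K=X\cup L$. If both ends of $e_0$ lie on $Z$, then $i=1$ and these ends are the only exposed
vertices, so they form $K$. Otherwise, let $Q$ consist of $V(Z)$ and the vertices of all components of
$D-V(Z)$ without an exposed vertex. Then $Q$ induces a connected subgraph, and $\delta(Q)$ consists of the
$|K|$ spokes of $K$. If $i=1$, then $D=G-e_0$ and $G-Q$ is a component of $D-V(Z)$. Let $i>1$. Each $Z_j$
with $j>1$ is joined by a spoke to an earlier circuit, so $V(Z_1\cup\dots\cup Z_{i-1})$ induces a
connected subgraph. Each component of $H_i-Q$ has an exposed vertex and is therefore joined to this
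subgraph. In both cases $G-Q$ is connected.

The last assertion holds because $G$ is bridgeless and $F_M$ has an even number of edges in every
edge-cut.
\end{proof}

For a perfect matching $M$, call a circuit of $F_M$ \emph{relevant} to $Z=Z_i$ if it lies in $H_i$ and
meets $Z$. Let $c_Z(M)$ be the number of such circuits. Put
$$d_Z=1+\sum_K(|K|-1),$$
where $K$ runs over the classes of $Z$. For a balanced random perfect matching $M$ we define the
\emph{saving} at $Z$ by
$$w_Z=2d_Z-6\,\Ex c_Z(M).$$

\begin{lemma}\label{count}
For every balanced $M$,
\begin{equation}\label{main}
6\cdot\omega(G)\le 6\,\Ex c(M)=n+4-\sum_{Z}w_Z,
\end{equation}
where the sum is over all circuits of $F_0$.
\end{lemma}
\begin{proof}
The cycle rank of a graph is its number of edges, minus its number of vertices, plus its number of
components. Suppose that in $H_i$ the circuit $Z=Z_i$ has $p$ chords and $q$ edges leaving it, and that
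$D-V(Z)$ has $r$ components. Deleting $V(Z)$ lowers the cycle rank by $p+q-(r-1)=d_Z$. The cycle rank
of $H_1=G-e_0$ is $n/2$, so $\sum_Z d_Z=n/2$.

A circuit of $F_M$ that avoids $e_0$ is relevant to the first $Z_i$ it meets and to no other. Hence
$c(M)=[e_0\notin M]+\sum_Z c_Z(M)$. Taking expectations gives the equality. The inequality holds because
$\omega(G)\le c(M)$ for every perfect matching $M$.
\end{proof}

It remains to bound the savings from below. Fix a circuit $Z=Z_i$, a vertex $s\in X$, and an orientation
of $Z$. Starting just after $s$, the orientation gives a linear order $<$ on $V(Z)-\{s\}$. Words such as
``first'' and ``before'' refer to this order. Let $v^-$ and $v^+$ be the edges of $Z$ that enter and leave
a vertex $v$, respectively.

A relevant circuit $C$ \emph{turns} at $v\in V(Z)$ if it contains $v^*$, or equivalently, if it contains
exactly one of $v^-$ and $v^+$. Since $C$ lies in $H_i$, it turns at no exposed vertex and at an even
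number of vertices of each class. If $C$ contains $s$, then $s^*\in M$. If $C$ avoids $s$, then it turns
somewhere, and we say that it \emph{starts} at the first and \emph{ends} at the last vertex where it
turns. If it starts at $u$, then $u^-\in M$ and $u$ is not last in its class. If it ends at $v$, then
$v^+\in M$ and $v$ is not first in its class. Define
\begin{align*}
a(M)&=[s^*\in M]+\sum_{u}[u^-\in M]-c_Z(M),\\
b(M)&=[s^*\in M]+\sum_{v}[v^+\in M]-c_Z(M),
\end{align*}
where $u$ runs over the vertices of $V(Z)-X$ that are not last in their class, and $v$ over those that are
not first in their class. Reversing the orientation of $Z$ exchanges $a$ and $b$.

\begin{observation}\label{ab}
The integers $a(M)$ and $b(M)$ are non-negative and have the following properties.
\begin{enumerate}
\item Let $a(M)=0$. If $s^*\in M$, then a relevant circuit contains $s$. If $u$ is not last in its class
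and $u^-\in M$, then a relevant circuit starts at $u$.
\item Let $b(M)=0$. If $v$ is not first in its class and $v^+\in M$, then a relevant circuit ends at $v$.
\item If $M$ is balanced, then $\Ex a(M)=\Ex b(M)=w_Z/6$. In particular, $w_Z\ge0$.
\end{enumerate}
\end{observation}
\begin{proof}
In the formula for $a(M)$, assign to each relevant circuit the bracket of $s$ if it contains $s$, and the
bracket of its starting vertex otherwise. The assigned brackets equal $1$, and they are distinct because
the circuits are disjoint. So $a(M)$ counts the unassigned brackets that equal $1$. There are $d_Z$
brackets in total, each with expectation $1/3$. The argument for $b(M)$ is symmetric.
\end{proof}

For $u<v$, let $I(u,v)$ be the set of vertices strictly between $u$ and $v$. If $I(u,v)$ is a union of
classes (possibly empty), then a relevant circuit turns an even number of times in it, and so contains
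$u^+$ if and only if it contains $v^-$. If $I(u,v)$ is a union of closed classes, then by
Lemma~\ref{cuts} the same is true of the whole $2$-factor $F_M$.

We call $(u,v)$ a \emph{crossing pair} if $u<v$ and
\begin{itemize}
\item $u$ belongs to a class that has a vertex after $v$, and
\item $v$ is exposed, or $v$ belongs to a different class that has a vertex before $u$.
\end{itemize}

\medskip
\noindent{\bf Part 1:} We first treat circuits that have a crossing pair.

\begin{lemma}\label{cross}
If $Z$ has a crossing pair, then there are edges $e\in E(Z)$ and $f\in M_0$ such that
$$w_Z\ge 3\Pr(e\in M,\ f\notin M)$$
for every balanced $M$. Unless $Z$ has two classes with at least three vertices each, the factor $3$ can be
replaced by $6$.
\end{lemma}
\begin{proof}
Choose a crossing pair $(u,v)$ with $I(u,v)$ as small as possible, and let $y\in I(u,v)$. Neither $(u,y)$
nor $(y,v)$ is a crossing pair. The first fact shows that $y$ is not exposed and is not in the class of
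$v$. The second shows that $y$ is not in the class of $u$. The same two facts now show that the class of
$y$ has no vertex before $u$ and none after $v$. Hence $I(u,v)$ is a union of classes.

Put $e=u^-$ and $f=v^*$. Consider a perfect matching $M$ with $e\in M$, $f\notin M$, and $a(M)=0$. By
Observation~\ref{ab}, a relevant circuit $C$ starts at $u$. It contains $u^+$ and hence $v^-$. As
$v^*\notin M$, it turns at $v$. So $v$ is not exposed and $v^+\in M$. The circuit $C$ also turns at
another vertex of the class of $v$. That vertex is neither before $u$ nor in $I(u,v)$, so it comes after
$v$. Thus $C$ does not end at $v$, and no other circuit of $F_M$ contains $v$. Since $v$ is not first in its
class, $b(M)\ge1$.

We have shown that $e\in M$ and $f\notin M$ imply $a(M)+b(M)\ge 1$. Taking expectations proves the first
assertion.

If $v$ is exposed or last in its class, then the same argument shows that $e\in M$ and $f\notin M$ imply
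$a(M)\ge1$, and we get the factor $6$. If $v$ is not exposed and $u$ is first in its class, we reverse the
orientation and get the factor $6$ with $e=v^+$ and $f=u^*$. In the remaining case, neither $u$ nor $v$ is
first or last in its class, so both classes have at least three vertices.
\end{proof}

\medskip
\noindent{\bf Part 2:} When there is no crossing pair, we use the parity of $Z$. The first bound below
extends the count by which it is shown in \cite{LMMS} that some $2$-factor contains at most one sixth of
the $5$-circuits.

\begin{lemma}\label{nocross}
Let $Z$ be odd and have no crossing pair. Then $w_Z\ge 4/(|Z|-1)$ for every balanced $M$. Moreover, there is
an edge $f\in M_0$ such that $w_Z\ge1$ for every balanced $M$ that has a heavy matching avoiding $f$.
\end{lemma}
\begin{proof}
Call a set $T\subseteq V(Z)$ \emph{tied} if it is empty or has a vertex $t$ such that
\begin{equation}\label{tied}
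\Pr(t^*\in M,\ T^*\not\subseteq M)\le w_Z/6
\end{equation}
for every balanced $M$. A tied set satisfies $\Pr(T^*\subseteq M)\ge 1/3-w_Z/6$. We show that $X$ and $L$
are tied, and that each closed class can be split into two tied sets.

Let $u<v$ be consecutive vertices of a class $K$. We call $I(u,v)$ a \emph{gap} of $K$. For $y\in I(u,v)$,
neither $(u,y)$ nor $(y,v)$ is a crossing pair. So $y$ is not exposed and its class lies within $I(u,v)$.
Hence each gap is a union of classes.

It follows that no class has vertices both before and after a vertex $y\in X-\{s\}$. A relevant circuit
through $s$ therefore turns an even number of times before $y$, and so contains $y^-$. It does not turn at
$y$, so $y^*\in M$. By Observation~\ref{ab}, the conditions $s^*\in M$ and $X^*\not\subseteq M$ thus imply
$a(M)\ge1$. Hence $X$ is tied.

Now let $K$ be a class. If a gap of $K$ contains the open class, split $K$ at this gap into an initial and
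a final part. Otherwise, and in particular if $K=L$, let the initial part be all of $K$. All gaps within
either part are unions of closed classes. Let $T$ be the initial part and $t$ its first vertex, and suppose
that $t^*\in M$ and $T^*\not\subseteq M$. Let $v$ be the first vertex of $T$ with $v^*\notin M$, and let $u$
be the preceding vertex of $T$. From $u^*\in M$ we get $u^+\notin M$, hence $v^-\notin M$, and hence
$v^+\in M$. A relevant circuit ending at $v$ would have to turn at an earlier vertex of $K$, but all such
vertices have their spokes in $M$. So $b(M)\ge1$, and $T$ is tied. The final part is tied by symmetry.

The closed classes and $X\cup L$ partition $V(Z)$, so one of these sets has odd size $k$. By
Lemma~\ref{cuts} we have $k\ge3$. Split this set into tied sets $A$ and $B$ with $|A|$ odd and $|B|$ even.
By the same lemma, its $k$ spokes are distinct and every perfect matching $M$ contains an odd number of
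them. Consequently
$$|M\cap(A^*\cup B^*)|\ge 1+(|A|-1)\,[A^*\subseteq M]+|B|\,[B^*\subseteq M].$$
Taking expectations, we obtain
$$\frac k3\ge 1+(k-1)\left(\frac13-\frac{w_Z}{6}\right),$$
that is, $w_Z\ge 4/(k-1)\ge 4/(|Z|-1)$.

Finally, let $f$ be any edge of $A^*$, and let $N$ be a heavy matching with $f\notin N$. If $N$ meets $A^*$,
put $T=A$. Otherwise $N$ contains an odd number of edges of $B^*$, and we put $T=B$. In both cases $N$
contains some but not all edges of $T^*$. With $t$ as in (\ref{tied}), there is thus a vertex $y\in T$ such
that $N$ contains exactly one of $t^*$ and $y^*$. Observation~\ref{heavy} and (\ref{tied}) give $w_Z\ge1$.
\end{proof}

\medskip
\noindent{\bf Part 3:} For the rest of the proof let $F_0$ be a $2$-factor given by Theorem~\ref{ks}. Every
$3$-edge-cut of a bridgeless graph is minimal, so $M_0$ is well-spread. By Lemma~\ref{cuts},
\begin{equation}\label{sizes}
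\text{each closed class, and the set $X\cup L$, has size $2$ or at least $5$.}
\end{equation}
In particular, $F_0$ has no triangle. Its $5$-circuits always give a large saving.

\begin{lemma}\label{five}
If $|Z|=5$, then $w_Z\ge1$ for every balanced $M$.
\end{lemma}
\begin{proof}
By Lemma~\ref{nocross} we may assume that there is a crossing pair $(u,v)$. By (\ref{sizes}) we have
$V(Z)=X\cup L$, so $d_Z=|L|$ and $v$ is exposed. The vertices $s$, $u$, $v$, and a later vertex of $L$ belong
alternately to $X$ and $L$. Therefore one of the sets $X$ and $L$, call it $T$, consists of two vertices that
are not adjacent on $Z$. Let $y$ be their common neighbour on $Z$.

Either $Z-M$ is the whole circuit $Z$, or its components are paths whose ends are exactly the vertices with
spokes outside $M$. For $Y\in\{X,L\}$, let $p_Y$ be the number of components of $Z-M$ that have no end outside
$Y$; the circuit $Z$ counts as such a component. Counting the ends gives
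$$2(p_L-p_X)=\sum_{z\in L}[z^*\notin M]-\sum_{z\in X}[z^*\notin M],$$
and so $\Ex p_L-|L|/3=\Ex p_X-|X|/3$.

A component counted by $p_T$ passes through $y$, for otherwise both $y^-$ and $y^+$ would be in $M$. Hence
$p_T\le[y^*\in M]$ and $\Ex p_T-|T|/3\le -1/3$. Each relevant circuit contains a component counted by $p_L$.
Thus $\Ex c_Z(M)\le \Ex p_L\le (d_Z-1)/3$, which gives $w_Z\ge2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Lemma~\ref{cross} gives a saving when $M_0$ is heavy, whereas Lemma~\ref{nocross} gives more when the heavy
matching differs from $M_0$. We combine the two. Let $N$ be $M_0$ with probability $11/16$, and let it be the
matching $R_{M_0}$ of Lemma~\ref{random} with probability $5/16$. Every value of $N$ is well-spread, so
Lemma~\ref{random} gives a balanced $M_N$ for which it is heavy. Let $\overline w_Z$ be the saving of $M_N$
at $Z$, averaged over $N$. We claim that
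\begin{equation}\label{line}
\overline w_Z\ge\frac{13-|Z|}{8}\qquad\text{for every odd circuit $Z$ of $F_0$.}
\end{equation}
For $|Z|=5$ this follows from Lemma~\ref{five}, and for $|Z|\ge13$ from Observation~\ref{ab}. For
$|Z|=7$, $9$, and $11$ we need the bounds $3/4$, $1/2$, and $1/4$, respectively.

Suppose that $Z$ has no crossing pair. The matching $N$ avoids the edge $f$ of Lemma~\ref{nocross} with
probability $\frac5{16}\cdot\frac45=\frac14$. Therefore
$$\overline w_Z\ge\frac14+\frac34\cdot\frac4{|Z|-1},$$
which is enough in all three cases.

Suppose that $Z$ has a crossing pair, and take $e\notin M_0$ and $f\in M_0$ from Lemma~\ref{cross}. The matching
$R_{M_0}$ contains $e$ but not $f$ with probability at least $2/5-1/5$. So $N$ contains exactly one of these two
edges with probability at least $\frac{11}{16}+\frac5{16}\cdot\frac15=\frac34$. By Observation~\ref{heavy} and
Lemma~\ref{cross}, either $\overline w_Z\ge3/4$, or $\overline w_Z\ge3/8$ and $Z$ has two classes of size at
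least $3$. In the latter case (\ref{sizes}) yields two disjoint subsets of $V(Z)$ of size at least $5$, so
$|Z|=11$. This proves (\ref{line}).

The $2$-factor $F_0$ has at least $\omega(G)$ odd circuits, and their total length is at most $n$. The savings at
its even circuits are non-negative. Averaging (\ref{main}) over $N$ and using (\ref{line}), we get
$$6\cdot\omega(G)\le n+4-\frac{13\cdot\omega(G)-n}{8},$$
which is the inequality of the theorem.
\end{proof}

\begin{corollary}
A $2$-edge-connected cubic graph $G$ other than the Petersen graph has at least $6\cdot\omega(G)$ vertices. The
constant $6$ cannot be increased.
\end{corollary}
\begin{proof}
The case $\omega(G)=0$ is trivial. For $\omega(G)=2$, recall that the Petersen graph is the only snark with fewer
than $12$ vertices. For $\omega(G)=4$, Theorem~\ref{thm1} gives $n\ge 212/9>23$. For $\omega(G)\ge6$ it gives
$9n\ge 61\cdot\omega(G)-32\ge 54\cdot\omega(G)$. Replacing one vertex of the Petersen graph by a triangle produces a
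snark of order $12$ and oddness $2$.
\end{proof}

\section{Graphs with a Fulkerson cover}

A \emph{Fulkerson cover} of a cubic graph is a list of six perfect matchings such that each edge lies in exactly
two of them. The Berge--Fulkerson conjecture \cite{fulkerson} states that every bridgeless cubic graph has one.
Such a cover makes the savings of Section~2 integral, and then every odd circuit saves at least $1$.

\begin{theorem}\label{thm2}
If a $2$-edge-connected cubic graph $G$ on $n$ vertices has a Fulkerson cover, then $n\ge7\cdot\omega(G)-4$.
\end{theorem}
\begin{proof}
Let $M_0$ be one of the six matchings, and let $M$ be chosen from the list uniformly at random. Then $M$ is
balanced, $M_0$ is heavy for it, and each $w_Z=2d_Z-6\,\Ex c_Z(M)$ is a non-negative integer. Let $Z$ be an odd
circuit of $F_0$. If $Z$ has a crossing pair, then $w_Z\ge1/2$ by Lemma~\ref{cross} and Observation~\ref{heavy}.
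Otherwise $w_Z>0$ by Lemma~\ref{nocross}. In both cases $w_Z\ge1$. Now (\ref{main}) gives
$6\cdot\omega(G)\le n+4-\omega(G)$.
\end{proof}

The Petersen graph attains equality in both Theorem~\ref{thm1} and Theorem~\ref{thm2}, but we do not expect either
bound to be tight for large graphs. Together with the construction in \cite{LMMS}, Theorem~\ref{thm1} places the
lower limit of $n/\omega(G)$, taken over snarks of growing order, between $61/9$ and $15/2$. Under the
Berge--Fulkerson conjecture it lies between $7$ and $15/2$.

\begin{thebibliography}{99}

\bibitem{BSSS}
S. Boyd, R. Sitters, S. van der Ster, L. Stougie: The traveling salesman problem on cubic and subcubic graphs,
Math. Program. 144, 227--245, 2014.

\bibitem{CL}
B. Candráková, R. Lukoťka: Avoiding $5$-circuits in a $2$-factor of cubic graphs,
{\tt arXiv:1311.0512}, 2013.

\bibitem{CL2}
B. Candráková, R. Lukoťka: Short cycle covers on cubic graphs using chosen $2$-factor,
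{\tt arXiv:1509.07430}, 2015.

\bibitem{edmonds}
J. Edmonds: Maximum matching and a polyhedron with $0,1$-vertices,
J. Res. Nat. Bur. Standards Sect. B 69B, 125--130, 1965.

\bibitem{survey}
M. A. Fiol, G. Mazzuoccolo, E. Steffen: On measures of edge-uncolorability of cubic graphs: A brief survey and
some new results, {\tt arXiv:1702.07156}, 2017.

\bibitem{fulkerson}
D. R. Fulkerson: Blocking and anti-blocking pairs of polyhedra,
Math. Program. 1, 168--194, 1971.

\bibitem{KKN}
T. Kaiser, D. Král', S. Norine: Unions of perfect matchings in cubic graphs,
in: Topics in Discrete Mathematics, Springer, 225--230, 2006.

\bibitem{KS}
T. Kaiser, R. Škrekovski: Cycles intersecting edge-cuts of prescribed sizes,
SIAM J. Discrete Math. 22, 861--874, 2008.

\bibitem{LMMS}
R. Lukoťka, E. Máčajová, J. Mazák, M. Škoviera: Small snarks with large oddness,
Electron. J. Combin. 22(1), \#P1.51, 2015.

\bibitem{MS}
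T. Mömke, O. Svensson: Removing and adding edges for the traveling salesman problem,
J. ACM 63(1), Article 2, 2016.

\bibitem{petersen}
J. Petersen: Die Theorie der regulären Graphen,
Acta Math. 15, 193--220, 1891.

\end{thebibliography}
\end{document}
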